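\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, cite}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}

\begin{document}

\title{Optimal factor characterizations of Tutte-type conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected general graph of order $n$. For positive integer weights $f$, Lu and Wang characterized the condition
\[
o(G-S)\le f(S)\qquad\text{for all nonempty vertex sets $S$}
\]
by a family of factor problems, which has $2^n$ members when $f$ is even. We extend their characterization to all real weights $f\ge1$. For integer weights and large even $n$, we find a characterizing family of the least possible size among all families of degree prescriptions. For simple graphs and an even constant $f$, which is the case raised by Cui and Kano, we determine the least size up to a polynomial factor. For $f\equiv2$ its growth rate is $1.568\ldots$, against $1.889\ldots$ for general graphs. We also show that for a rational constant $f\ge1$ the condition is coNP-complete unless $f$ is an odd integer.
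\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

We study which Tutte-type conditions can be expressed by factors, and how many factors this takes. Graphs are finite, and a general graph may have loops and parallel edges. For background we refer to the book of Akiyama and Kano~\cite{AK11}.

Let $G$ be a graph on a vertex set $V$, and let $o(G)$ be its number of odd components. For a function $f$ on $V$, write $f(S)=\sum_{v\in S}f(v)$. The condition in question is
\begin{equation}\label{cond:f}
o(G-S)\le f(S)\qquad\text{for all nonempty $S\subseteq V$}.
\end{equation}
A \emph{prescription} is a function $H\colon V\to2^{\N}$, where $\N=\{0,1,2,\ldots\}$. An \emph{$H$-factor} is a spanning subgraph $F$ with $\deg_F(v)\in H(v)$ for all $v$. Lov\'asz~\cite{Lov72} developed a structure theory for prescriptions in which no gap contains two consecutive integers, and Cornu\'ejols~\cite{Cor88} solved the corresponding factor problem in polynomial time.

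For $f\colon V\to\Z^+$, let $J_f(v)$ consist of $f(v)$ and the positive odd integers below it. Tutte~\cite{Tut47} proved the next theorem for $f\equiv1$, Amahashi~\cite{Ama85} for constant $f$, and Cui and Kano~\cite{CK88} in general.

\begin{thm}[Cui and Kano]\label{thm:CK}
Suppose that $f\colon V\to\Z^+$ takes only odd values. A connected general graph of even order satisfies \eqref{cond:f} if and only if it has a $J_f$-factor.
\end{thm}

The same paper asks about even weights. A version for nonconstant weights is \cite[Problem 6.14 (2)]{AK11}.

\begin{prob}[Cui and Kano]\label{prob:CK}
For a positive even integer $m$, describe by means of factors the graphs with $o(G-S)\le m|S|$ for all $S\subseteq V$.
\end{prob}

For even order, \eqref{cond:f} still guarantees a $J_f$-factor. After work of Lu and Wang~\cite{LW13} and of Lu~\cite{Lu13} on even weights, this was proved for all $f\colon V\to\Z^+$ by Egawa, Kano and Yan~\cite{EKY16}. The converse fails. Lu and Wang~\cite{LW17} obtained an equivalence by coloring the ends of the edges red and green. The \emph{colored degree} $\Phi_F(v)$ is the number of red ends of $F$ at $v$ minus the number of green ones.

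\begin{thm}[Lu and Wang]\label{thm:LW17}
Let $f\colon V\to\Z^+$. A connected general graph of even order satisfies \eqref{cond:f} if and only if, for each $2$-end-coloring, it has a spanning subgraph $F$ with $\Phi_F(v)\in J_f(v)\cup\{-1,-3,\ldots\}$ for all $v$.
\end{thm}

They later removed the colors~\cite{LW18}. Let $W$ be the set of vertices at which $f$ is even. For $X\subseteq W$, put $H_X(v)=\{1,3,\ldots,f(v)+1\}$ if $v\in W\setminus X$, and $H_X(v)=J_f(v)$ otherwise.

\begin{thm}[Lu and Wang]\label{thm:LW18}
Let $f\colon V\to\Z^+$. A connected general graph of even order satisfies \eqref{cond:f} if and only if it has an $H_X$-factor for each of the $2^{|W|}$ sets $X\subseteq W$.
\end{thm}

Both papers also treat odd order, and Lu and Kano~\cite{LK} characterized $1$-tough graphs in a similar way. As far as we know, Theorem~\ref{thm:LW18} is the best available answer to Problem~\ref{prob:CK}.

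We improve these results in two directions. First, we drop the integrality of $f$. Theorem~\ref{thm:real} characterizes \eqref{cond:f} for all real weights $f\ge1$ and for both parities of the order. It contains Theorem~\ref{thm:LW18}, and it extends Theorem~\ref{thm:LW17} through Corollary~\ref{cor:colored}.

Second, we minimize the number of prescriptions for graphs of large even order $n$. By Theorem~\ref{thm:general}, the minimum for general graphs is exactly
\[
\bigl|\{X\subseteq W\colon |X|\text{ is odd and }|X|+f(X)<n\}\bigr|
\]
when $W\ne\emptyset$. By Theorem~\ref{thm:simple}, the minimum for simple graphs and an even constant $f\equiv m$ is $\rho^n$ up to a polynomial factor, where
\[
\rho^{-(m+1)}+\rho^{-m/(m+1)}=1.
\]
In the setting of Problem~\ref{prob:CK}, both numbers are exponentially smaller than $2^n$. The lower bounds are unconditional and hold for arbitrary prescriptions, with gaps of any length. Finally, Theorem~\ref{thm:hard} shows that letting the factor problems depend on the graph cannot give a short characterization either, unless $\mathrm{NP}=\mathrm{coNP}$.

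\section{Preliminary}\label{sec:preliminary}

We often use the following \emph{parity argument}. If every vertex of an odd component $C$ of $G-S$ has odd degree in a spanning subgraph $F$, then $F$ has an edge between $C$ and $S$.

\subsection{Barriers and random assignments}

Let $g\colon V\to\Z^+$ take odd values. For $x\in V$, form $G^x$ by attaching a new leaf $x'$ to $x$, and put $g(x')=1$. We call $G$ \emph{$g$-critical} if $G^x$ has a $J_g$-factor for every $x\in V$. Such a graph has odd order.

The two lemmas in this subsection are of a classical kind, and we prove them for completeness. The first is the maximal barrier argument behind the Gallai--Edmonds theorem. See Anderson~\cite{And71} for matchings, and Kano and Katona~\cite{KK07} for the structure theory of odd factors.

\begin{lem}\label{lem:barrier}
Let $A$ be inclusion-maximal among the sets $S\subseteq V$ that maximize $o(G-S)-g(S)$. Then
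\begin{itemize}
\item[(i)] each even component of $G-A$ has a $J_g$-factor;
\item[(ii)] each odd component of $G-A$ is $g$-critical;
\item[(iii)] each $A'\subseteq A$ has neighbors in at least $g(A')$ odd components of $G-A$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be a component of $G-A$, and let $\emptyset\ne S\subseteq V(C)$. Compare $A$ with $A\cup S$. If $C$ is even, we get $o(C-S)\le g(S)$, and (i) follows from Theorem~\ref{thm:CK}.

If $C$ is odd, we get $o(C-S)-1<g(S)$. Since $o(C-S)\equiv|S|+1\equiv g(S)+1\pmod 2$, we have $o(C-S)\le g(S)-1$. Hence deleting $S$ or $S\cup\{x'\}$ from $C^x$ leaves at most $g(S)$ odd components. Deleting $x'$ alone leaves one. Theorem~\ref{thm:CK} applied to $C^x$ gives (ii).

An odd component of $G-A$ with no neighbor in $A'$ is also a component of $G-(A\setminus A')$. Comparing $A$ with $A\setminus A'$ gives (iii).
\end{proof}

The second lemma is a fractional form of the linking theorem of Mendelsohn and Dulmage~\cite{MD58}. We write $N(\cdot)$ for neighborhoods.

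\begin{lem}\label{lem:assign}
Consider a bipartite graph with sides $\cD$ and $A$. Let $g\le h$ be nonnegative functions on $A$, with $g$ integral. Suppose that $|\cD'|\le h(N(\cD'))$ for all $\cD'\subseteq\cD$, and that $g(A')\le|N(A')|$ for all $A'\subseteq A$. Then there is a random map $\pi\colon\cD\to A$, sending each element to a neighbor, such that
\[
g(a)\le|\pi^{-1}(a)|\le\lceil h(a)\rceil\quad\text{and}\quad\E|\pi^{-1}(a)|\le h(a)\qquad\text{for all $a\in A$}.
\]
\end{lem}

\begin{proof}
By the first hypothesis and the max-flow min-cut theorem, there is a nonnegative edge weighting $z$ with total $1$ at each $D\in\cD$ and total $z(a)\le h(a)$ at each $a\in A$. Choose $z$ to minimize $\sum_a\max\{g(a)-z(a),0\}$.

Assume that $z(a_0)<g(a_0)$. Write $a\to a'$ if some neighbor $D$ of $a$ has positive weight on the edge $Da'$, and let $A'$ be the set reachable from $a_0$. If some $a\in A'$ had $z(a)>g(a)$, then shifting a small weight from $a$ back to $a_0$ along a path would lower the sum. Hence $z(A')<g(A')$. But each element of $N(A')$ sends all its weight to $A'$, so $|N(A')|\le z(A')$. This contradicts the second hypothesis.

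Thus $z$ lies in the polytope of nonnegative weightings with total $1$ at each $D$ and total between $g(a)$ and $\lceil h(a)\rceil$ at each $a$. This polytope is integral, since the incidence matrix of a bipartite graph is totally unimodular. Writing $z$ as a convex combination of its vertices gives $\pi$.
\end{proof}

\subsection{Test families}

In this subsection $|V|$ is even and $f\colon V\to\Z^+$. Call a graph on a subset of $V$ \emph{good} if $o(G-S)\le f(S)$ for all its vertex sets $S$, the empty set included. For a connected graph on $V$, this is \eqref{cond:f}. Paths of even order are good. Taking disjoint unions and adding edges both preserve goodness.

A family $\cH$ of prescriptions on $V$ is a \emph{test family for general graphs} if a connected general graph on $V$ is good exactly when it has an $H$-factor for every $H\in\cH$. Test families \emph{for simple graphs} are defined likewise. A prescription $H$ is \emph{admissible} if every connected simple good graph on $V$ has an $H$-factor. All members of a test family of either kind are admissible.

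An \emph{$H$-vector} is a function $d$ on $V$ such that $d(v)\in H(v)$ for all $v$ and $d(V)$ is even. The degree function of an $H$-factor is an $H$-vector.

For disjoint nonempty sets $Y,P_1,\ldots,P_q$, let $K(Y;P_1,\ldots,P_q)$ be the simple graph that is the union of the complete graphs on the sets $Y\cup P_i$.

\begin{lem}\label{lem:join}
Suppose that $K(Y;P_1,\ldots,P_q)$ has even order, that $q\le f(Y)+1$, and that at most $f(Y)$ of the sets $P_i$ have odd size. Then the graph is good.
\end{lem}

\begin{proof}
Deleting a set $S\not\supseteq Y$ leaves a connected graph. The case $S=Y$ is a hypothesis. Deleting $S\supsetneq Y$ leaves at most $f(Y)+1\le f(S)$ components.
\end{proof}

The next lemma extracts information from an arbitrary admissible prescription.

\begin{lem}\label{lem:blocks}
Let $H$ be admissible, and let a nonempty set $Y\subseteq W$ be partitioned into singletons and pairs. Suppose that at least $f(Y)$ vertices $z\notin Y$ have $0\notin H(z)$. Then there is an $H$-vector $d$ such that
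\begin{align*}
d(u)&\ge f(u)-1&&\text{for each $u\in Y$},\\
d(u)+d(v)&\ge f(u)+f(v)&&\text{for each pair $\{u,v\}$ of the partition}.
\end{align*}
We may also require $d\le f$ on $Y$ if $|Y|=1$, and $d\le f+2$ on $Y$ if the partition is a single pair.
\end{lem}

\begin{proof}
For a singleton $\{u\}$, take a star with center $u$ and $f(u)-1$ leaves. It is good by Lemma~\ref{lem:join}. For a pair $\{u,v\}$, take a $4$-cycle $uxvy$, and attach $f(u)-1$ leaves to $u$ and $f(v)-1$ leaves to $v$. This graph has even order, and it is good too. Indeed, deleting a set that avoids the cycle leaves it connected. Deleting a set $S$ with $i\ge1$ vertices on the cycle leaves at most $i+\sum_{w\in S\cap\{u,v\}}(f(w)-1)\le f(S)$ components.

Build these graphs disjointly, using outside $Y$ only vertices $z$ with $0\notin H(z)$. The unused vertices are even in number; if there are any, put them on a path. Join a fixed vertex of $Y$ to each of the other pieces by one edge, which ends in $Y$ or on the path. The result is connected, simple and good, so it has an $H$-factor. This factor contains the edges to the attached leaves, and at least one edge at each $x$ and each $y$. That gives the lower bounds. The upper bounds already hold for the degrees in the whole graph.
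\end{proof}

\section{Main results}\label{sec:main}

\subsection{Real weights}

Let $f\colon V\to[1,\infty)$ and $X\subseteq V$. For $v\in X$, let $g_X(v)$ be the largest odd integer that is at most $f(v)$. For $v\notin X$, let it be the least odd integer that is at least $f(v)$. Define
\[
H_X(v)=\{1,3,\ldots,g_X(v)\}\cup\{i\in\Z\colon g_X(v)\le i\le\lceil f(v)\rceil\}.
\]
Outside $X$, this prescription allows only odd degrees. For integral $f$ and $X\subseteq W$, it is the prescription $H_X$ of Section~\ref{sec:introduction}. A \emph{random $H$-factor} is a probability distribution on the $H$-factors.

\begin{thm}\label{thm:real}
Let $G$ be a connected general graph, and let $f\colon V\to[1,\infty)$. Then $G$ satisfies \eqref{cond:f} if and only if, for every $X\subseteq V$, either $G$ is $g_X$-critical or $G$ has a random $H_X$-factor $F$ with
\begin{equation}\label{mean}
\E\deg_F(v)\le f(v)\qquad\text{for all $v\in X$}.
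\end{equation}
The first alternative does not occur when the order is even.
\end{thm}

\begin{proof}
{\bf Necessity}. Suppose that \eqref{cond:f} holds, and fix $X$. Put $g=g_X$ and $h=\max\{f,g\}$, and take $A$ as in Lemma~\ref{lem:barrier}. If $A=\emptyset$, then $G$ is $g$-critical or has a $J_g$-factor. Such a factor satisfies \eqref{mean}, because $g\le f$ on $X$.

Let $A\ne\emptyset$, and let $\cD$ be the set of odd components of $G-A$. Join $D\in\cD$ to $a\in A$ when $a$ has a neighbor in $D$. For nonempty $\cD'\subseteq\cD$, the set $N(\cD')$ is nonempty since $G$ is connected. Therefore
\[
|\cD'|\le o(G-N(\cD'))\le f(N(\cD'))\le h(N(\cD')).
\]
By this and Lemma~\ref{lem:barrier} (iii), Lemma~\ref{lem:assign} provides a random map $\pi$.

For each $D\in\cD$, choose an edge from $\pi(D)$ to a vertex $x$ of $D$. Take a $J_g$-factor of $D^x$, with the chosen edge in the role of $xx'$. Take also a $J_g$-factor of each even component of $G-A$, and let $F$ be the union of all these factors. A vertex $v\notin A$ has degree in $J_g(v)$. A vertex $a\in A$ has degree $|\pi^{-1}(a)|$, which lies between $g(a)$ and $\lceil h(a)\rceil$, and hence in $H_X(a)$. Since $g\le h=f$ on $X$, we obtain \eqref{mean}.

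\medskip
\noindent{\bf Sufficiency}. Given $S\ne\emptyset$, take $X=S$. If the random factor $F$ exists, the parity argument gives $o(G-S)\le\sum_{v\in S}\deg_F(v)$, and we take expectations. If $G$ is $g_X$-critical, choose $x\in S$. The parity argument for a $J_{g_X}$-factor of $G^x$ gives $o(G-S)\le g_X(S)\le f(S)$.
\end{proof}

For integral $f$, inequality \eqref{mean} holds automatically, and we recover Theorem~\ref{thm:LW18}. As a new instance, take $f\equiv3/2$ and even order. Then \eqref{cond:f} holds exactly when, for every $X$, some random factor has degrees in $\{1,2\}$ on $X$ and in $\{1,3\}$ elsewhere, and gives each vertex of $X$ degree $2$ with probability at most $1/2$.

The colored statement follows by the familiar device of subdividing an edge to reverse a sign.

\begin{cor}\label{cor:colored}
Let $G$ be a connected general graph of even order, and let $f\colon V\to[1,\infty)$. Then \eqref{cond:f} holds if and only if, for every $2$-end-coloring and every $X\subseteq V$, there is a random spanning subgraph $F$ with $\Phi_F(v)\in H_X(v)\cup\{-1,-3,\ldots\}$ for all $v$, and $\E\Phi_F(v)\le f(v)$ for all $v\in X$.
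\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:real} by coloring every end red. For necessity we use induction on the number of green ends, allowing the two ends of a loop to differ in color. The base case is Theorem~\ref{thm:real}.

Let an edge $e$ have a green end at $v$, and its other end at $w$. Form $G'$ by replacing $e$ with edges $vx$ and $xw$, where $x$ is new, and by attaching a new leaf $y$ to $v$. The end of $xw$ at $w$ keeps its color, and the other five new ends are red. Put $f'(v)=f(v)+2$ and $f'(x)=f'(y)=1$, and let $f'=f$ elsewhere.

We check \eqref{cond:f} for $G'$ and $f'$. Let $S'\subseteq V(G')$, $S=S'\cap V$ and $\delta=o(G'-S')-o(G-S)$. If $v\in S$, then $\delta\le2$. If $v\notin S$, only the component of $v$ is affected, and it falls into at most two pieces. In that case $\delta\le2$ and $\delta\equiv|S'\cap\{x,y\}|\pmod2$, while $\delta=0$ if $x,y\notin S'$. So in both cases $\delta\le f'(S')-f(S)$, as needed.

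Let $F'$ be given by induction. The vertices $x$ and $y$ have degree $1$ in $F'$. Keep the edges of $F'$ that belong to $G$, and add $e$ exactly when $xw\in F'$. The resulting subgraph $F$ has $\Phi_F(v)=\Phi_{F'}(v)-2$, and the other colored degrees are unchanged. Hence $F$ has the required properties.
\end{proof}

With $f$ integral and $X=V$, the corollary produces the colored factors of Theorem~\ref{thm:LW17}.

\subsection{A smallest test family for general graphs}

If $W=\emptyset$, one prescription suffices by Theorem~\ref{thm:CK}. Otherwise the answer is as follows.

\begin{thm}\label{thm:general}
Let $f\colon V\to\Z^+$ with $W\ne\emptyset$, and let $\Delta=\max_{v\in W}f(v)$. Suppose that $n=|V|$ is even and $n\ge3\Delta+6$. Put
\[
\cX=\{X\subseteq W\colon|X|\text{ is odd and }|X|+f(X)<n\}.
\]
Then $\{H_X\colon X\in\cX\}$ is a test family for general graphs, and every test family for general graphs has at least $|\cX|$ members.
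\end{thm}

\begin{proof}
{\bf Upper bound}. A connected good graph has all the $H_X$-factors by Theorem~\ref{thm:real}. Now let $o(G-S)>f(S)$, and put $Y=S\cap W$. Note that $|Y|+f(Y)<n$. If $|Y|$ is odd, then $Y\in\cX$, and the parity argument excludes an $H_Y$-factor.

If $|Y|$ is even, then $f(S)\equiv|S|\equiv o(G-S)\pmod2$, so $o(G-S)\ge f(S)+2$. When $Y\ne\emptyset$, delete one vertex from $Y$ to get $X\in\cX$. In an $H_X$-factor the degrees on $S$ would sum to at most $f(S)+1$. When $Y=\emptyset$, take $X=\{w\}$ for any $w\in W$. Then the degrees on $S$ would sum to at most $f(S)$, while at least $f(S)+1$ odd components avoid $w$. In both cases the parity argument excludes an $H_X$-factor.

\medskip
\noindent{\bf Lower bound}. For each $S\in\cX$, fix a partition of $V\setminus S$ into $f(S)+1$ parts of odd size. This is possible because $n-|S|\ge f(S)+1$ and both numbers are odd. If $|S|=1$, we use $n\ge3\Delta+6$ to give two of the parts at least $\Delta+3$ vertices each. Let $q_S(d)$ be the number of parts $P$ with $d(P)$ odd. We say that $H$ \emph{detects} $S$ if $q_S(d)>d(S)$ for every $H$-vector $d$.

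Let $\cH$ be a finite test family. We first show that each $S\in\cX$ is detected by some member of $\cH$. Take the graph $K(S;P_1,\ldots,P_{f(S)+1})$ on the chosen parts, and add a large number of loops at every vertex. This graph is not good. Suppose that an $H$-vector $d$ satisfies $q_S(d)\le d(S)$. In each part with odd sum, join one vertex of odd value to $S$, so that each $u\in S$ receives at most $d(u)$ edges. The remaining demands have even sum on every part, and hence also on $S$. Match the vertices of odd remaining demand within each of these sets, and finish with loops. This is an $H$-factor. So if no member of $\cH$ detected $S$, the graph would pass every test.

It remains to prove that \emph{an admissible prescription $H$ detects at most one member of $\cX$}. Call a vertex $v$ \emph{mixed} if $H(v)$ contains integers of both parities. Let $T$ be the set of vertices $v$ for which $H(v)$ contains only odd integers. Suppose that $H$ detects $S$. Since $q_S(d)\equiv d(S)\pmod2$, we have
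\begin{equation}\label{detect}
d(S)\le q_S(d)-2\le f(S)-1\qquad\text{for every $H$-vector $d$}.
\end{equation}

Call a part \emph{forced} if it has no mixed vertex and has an odd number of vertices in $T$. Let $q$ be the number of forced parts, and choose $x_1,\ldots,x_q\in T$, one in each. Any other part with $d(P)$ odd contains a mixed vertex. By changing values at mixed vertices, two parts at a time, we can turn any $H$-vector into one with the same values on $S$ and with at most $q+1$ parts of odd sum. Thus \eqref{detect} gives $d(S)\le q-1$ for every $H$-vector $d$.

If $q<f(S)$, then $K(S;\{x_1\},\ldots,\{x_q\},R)$ is good by Lemma~\ref{lem:join}, where $R$ is the set of remaining vertices. An $H$-factor of it has $d(S)\ge q$, a contradiction. Therefore
\begin{equation}\label{manyT}
|T\setminus S|\ge q\ge f(S).
\end{equation}

\smallskip
\noindent{\bf Case 1.} $|S|\ge3$.

For $u\in S$, split $S\setminus\{u\}$ into pairs. By \eqref{manyT}, Lemma~\ref{lem:blocks} gives an $H$-vector $d_u$ with $d_u(S)\ge f(S)-1$. By \eqref{detect}, equality holds. So $d_u(u)=f(u)-1$, and $d_u(v)+d_u(w)=f(v)+f(w)$ for each pair $\{v,w\}$. Moreover, no value of $d_u$ on $S$ can be raised within $H$ by a positive even amount.

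In particular, the largest odd element of $H(u)$ is $f(u)-1$, and this holds for every $u\in S$. On a pair $\{v,w\}$, the values of $d_u-f$ are $(-1,1)$, $(0,0)$ or $(1,-1)$. Only $(0,0)$ is now possible. Hence $f(v)$ is the largest even element of $H(v)$. As $u$ is arbitrary, every $v\in S$ is mixed and has $\max H(v)=f(v)$.

If some vertex outside $S$ were mixed, we could change the parity of its value in $d_u$ and raise $d_u(u)$ to $f(u)$. This contradicts \eqref{detect}. So $S$ is the set of all mixed vertices, and $H$ detects no other set of size at least $3$.

\smallskip
\noindent{\bf Case 2.} $S=\{u\}$.

Assume that a forced part contains a vertex $z\notin T$. Then $H(z)$ contains only even integers. Consider
\[
K\bigl(\{u\};\{x_1,z\},\{x_2\},\ldots,\{x_{f(u)}\},R\bigr),
\]
where $R$ is the set of remaining vertices. Since $|R|$ is even, this graph is good by Lemma~\ref{lem:join}. In an $H$-factor, each of the $f(u)$ sets $\{x_1,z\},\{x_2\},\ldots,\{x_{f(u)}\}$ has odd degree sum, and so sends an edge to $u$. This contradicts \eqref{detect}.

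So all forced parts lie in $T$. By \eqref{manyT}, at most one part is not forced. Hence
\[
|T\setminus\{u\}|\ge(\Delta+3)+(f(u)-1).
\]
Thus Lemma~\ref{lem:blocks} applies to the pair $\{u,v\}$ for every $v\in W\setminus\{u\}$. Together with \eqref{detect}, it gives an $H$-vector with $d(v)\ge f(v)+1$. By \eqref{detect} for singletons and by Case~1 for larger sets, $v$ lies in no detected set. Therefore $H$ detects only $\{u\}$.
\end{proof}

Since $|W|\le|\cX|\le2^{|W|-1}$, a single prescription suffices in Theorem~\ref{thm:general} exactly when $|W|=1$. For an even constant $f\equiv m$, the minimum is the sum of $\binom ns$ over the odd integers $s<n/(m+1)$. Its growth rate is $(m+1)/m^{m/(m+1)}$, which is $1.889\ldots$ for $m=2$.

\subsection{Simple graphs}

In a simple graph, a small component cannot by itself give a vertex degree $m$. This allows a further exponential saving.

\begin{thm}\label{thm:simple}
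Let $m\ge2$ be even, let $f\equiv m$, and put $r=m+1$. Let $\rho>1$ be the root of
\[
\rho^{-r}+\rho^{-m/r}=1.
\]
For even $n$, let $\tau(n)$ be the least size of a test family for simple graphs on $n$ vertices. There is a constant $C=C(m)$ such that, for all large even $n$,
\[
n^{-C}\rho^n\le\tau(n)\le\lceil2n\rho^n\rceil.
\]
The upper bound can be achieved with prescriptions of the form $H_X$.
\end{thm}

\begin{proof}
Put $p=\rho^{-r}$, so that $1-p=\rho^{-m/r}$.

\medskip
\noindent{\bf Upper bound}. Consider the pairs $(S,B)$ of disjoint subsets of $V$ with
\begin{equation}\label{pair}
r|S|+\frac mr|B|\le n.
\end{equation}
Let $X$ contain each vertex independently with probability $p$. It contains $S$ and avoids $B$ with probability $p^{|S|}(1-p)^{|B|}\ge\rho^{-n}$. Take $\lceil2n\rho^n\rceil$ independent such sets. The probability that some pair is separated in this way by none of them is at most $3^ne^{-2n}<1$. Fix a collection of sets $X$ that separates every pair.

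Connected good graphs have all the corresponding $H_X$-factors by Theorem~\ref{thm:real}. Now let $G$ be simple, with $o(G-S)>m|S|$. Choose $m|S|+1$ odd components of $G-S$, and let $B$ be the union of those of order at least $r$. At most $|B|/r$ chosen components lie in $B$, so
\[
n\ge|S|+|B|+m|S|+1-|B|/r.
\]
Hence \eqref{pair} holds, and some $X$ in the collection contains $S$ and avoids $B$.

Suppose that $F$ is an $H_X$-factor. The degrees on $S$ sum to at most $m|S|$, so $F$ has no edge leaving some chosen component. If this component lies in $B$, its degrees are odd because it avoids $X$. Otherwise its degrees are less than $m$, and again they are odd. This contradicts the parity argument.

\medskip
\noindent{\bf Lower bound}. We first choose parameters. The number $p$ solves $p+p^{m/r^2}=1$, whose left side is increasing. Since
\[
\frac m{r^2}\ln(mr+1)>\frac m{r^2}>\frac1{mr}>\ln\Bigl(1+\frac1{mr}\Bigr),
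\]
the left side is less than $1$ at $1/(mr+1)$. So $p>1/(mr+1)$, that is, $mp>(1-p)/r$.

Define $t$ by $t\bigl(rp+m(1-p)/r\bigr)=n-1$. Choose an integer $s\in[pt,\,pt+m)$ with $s\equiv n-1\pmod m$, and put $j=(n-1-rs)/m$. Then $j$ is an integer and $rj=(1-p)t+O(1)$. The numbers $s$, $j$ and $ms+1-j$ all grow linearly in $n$. We may therefore assume that $s\ge m+8$ and $ms+1-j\ge2m+3$. By Stirling's formula,
\begin{equation}\label{binom}
\binom{s+rj}{s}=\Theta\bigl(n^{-1/2}p^{-s}(1-p)^{-rj}\bigr)=\Theta\bigl(n^{-1/2}\rho^n\bigr).
\end{equation}

Fix a partition $V=L\cup U$ with $|L|=ms+1-j$ and $|U|=s+rj$. For each $s$-set $S\subseteq U$, split $U\setminus S$ into $j$ sets of size $r$, called \emph{large parts}. Let $G_S=K(S;P_1,\ldots,P_{ms+1})$, where the $P_i$ are the large parts and the singletons of $L$. No $G_S$ is good. We will show that an admissible prescription fails on only polynomially many of these graphs. So let $H$ be admissible, and suppose that $G_S$ has no $H$-factor.

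\smallskip
\noindent{\bf Claim 1.} \emph{Every $z\notin S$ has $1\in H(z)$, and at most one $z\in L$ has $0\in H(z)$.}

Take $z\notin S$, $x\in L\setminus\{z\}$ and $u\in S$. The graph $G_S-\{x,z\}$ is good by Lemma~\ref{lem:join}. Adding the path $uxz$ gives a connected simple good graph on $V$, which has an $H$-factor $F$. Its only edge outside $G_S$ is $xz$. So $xz\in F$, and $1\in H(z)$. Now suppose also that $z\in L$ and $0\in H(x)\cap H(z)$. Since $1\in H(x)$ by what we just proved, $F-xz$ is an $H$-factor of $G_S$. This contradiction proves the claim.

\smallskip
Thus at least $2m+2$ vertices $z$ have $0\notin H(z)$, and Lemma~\ref{lem:blocks} applies to every singleton and every pair. It shows that every set $H(v)$ meets $\{m-1,m\}$, and that all but at most one of them meet $\{m,m+1,m+2\}$. Define
\[
X=\{v\in V\colon m+1\notin H(v)\text{ and }m+2\notin H(v)\}.
\]
This set depends only on $H$, and all but at most one of its vertices have $m\in H(v)$. Let $y$ be the number of large parts that contain a vertex $v$ with $m\in H(v)$.

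\smallskip
\noindent{\bf Claim 2.} $|S\setminus X|+y\le m+3$.

Assume the contrary. We construct an $H$-factor of $G_S$. A \emph{plan} consists of values $d(u)\in H(u)\cap[m-1,m+2]$ for $u\in S$, and a selection of some of those $y$ parts. Cover each selected part by a spanning star whose center $v$ has $m\in H(v)$. In every other part, including the singletons, take a matching that misses one vertex, and let that vertex request one edge to $S$. Counting requests as edges, this extends $d$ to $V$. By Claim~1, $d(v)\in H(v)$ for all $v$. Let $\sigma$ be $d(S)$ minus the number of requests. Then $\sigma\equiv d(V)\pmod2$.

With all values on $S$ least and no part selected, $\sigma\le ms-(ms+1)<0$. With all values greatest and all $y$ parts selected,
\[
\sigma\ge(ms-1+|S\setminus X|)-(ms+1-y)\ge m+2.
\]
Raising one value or selecting one more part increases $\sigma$ by at most $3$. So some plan has $m+2\le\sigma\le m+4$.

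If $\sigma$ is odd, we correct its parity. If some part is selected, we unselect it. Otherwise $d=1$ outside $S$. Let $d'$ be the degree function of an $H$-factor of a path with vertex set $V$. Since $d'(V)$ is even, some vertex $w$ has $d'(w)\not\equiv d(w)\pmod2$. Replace $d(w)$ by $d'(w)\in\{0,1,2\}$. If $w\in S$, then $\sigma$ falls by at most $m+2$ or rises by at most $1$. If $w\notin S$, cover the rest of its part by a perfect matching, and let $w$ request $d'(w)\in\{0,2\}$ edges. Then $\sigma$ changes by $1$.

Now $\sigma$ is even and $0\le\sigma\le m+5$. At least $s-1\ge m+7$ vertices of $S$ have positive values. Take a matching that covers $\sigma$ of them. The remaining demand on $S$ equals the number of requests, and at least two vertices of $S$ still have positive demand. Serve the double request, if there is one, from two distinct vertices of $S$. Distribute the single requests so as to meet the remaining demands. We obtain an $H$-factor of $G_S$, a contradiction. This proves the claim.

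\smallskip
All but at most one of the vertices of $(X\cap U)\setminus S$ lie in the $y$ parts above. By Claim~2, the symmetric difference of $S$ and $X\cap U$ therefore has at most
\[
|S\setminus X|+ry+1\le r(m+3)+1
\]
elements. Hence $H$ fails on at most $(n+1)^{r(m+3)+1}$ of the graphs $G_S$. In a test family, each $G_S$ must fail for some member. The lower bound now follows from \eqref{binom}.
\end{proof}

For $m=2$ we have $\rho=1.568\ldots$, and $\rho$ decreases to $1$ as $m$ grows.

\subsection{Complexity}

A test family depends only on $V$ and $f$, whereas end-colorings depend on the graph. The next theorem limits characterizations of the second kind as well. Its use of cliques, pendant vertices and a dominating clique is modeled on the reduction for toughness by Bauer, Hakimi and Schmeichel~\cite{BHS90}. Here the parities must also be controlled.

\begin{thm}\label{thm:hard}
Fix a rational number $c\ge1$. Consider the problem of deciding whether a connected simple graph of even order satisfies $o(G-S)\le c|S|$ for all $S$. It is solvable in polynomial time if $c$ is an odd integer, and it is coNP-complete otherwise.
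\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:CK} and \cite{Cor88}. Membership in coNP is clear. Let $c$ not be an odd integer. Then $(c+1)/2$ has denominator $b\ge2$ in lowest terms. Choose a positive integer $a$ with $a(c+1)/2\equiv1/b\pmod1$. Put $\ell=\lceil ac\rceil$ and $\beta=\ell-ac\in[0,1)$. Then $a+\ell=\lceil a(c+1)\rceil$ is odd.

It is NP-complete to decide whether a graph $\Gamma_0$ has independence number $\alpha(\Gamma_0)\ge k$, where $1\le k\le|V(\Gamma_0)|$; see \cite{Kar72}. Let $\Gamma$ consist of $h=\lceil2/(1-\beta)\rceil$ disjoint copies of $\Gamma_0$, and let $M=|V(\Gamma)|$. Replace each vertex $v$ of $\Gamma$ by a clique $Q_v$ of order $a$, and each edge by a complete bipartite graph between the two cliques. For each $v$, add $\ell$ new vertices with neighborhood $Q_v$. Call the result $G_0$. We claim that
\begin{equation}\label{deficiency}
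\max_{S}\bigl(o(G_0-S)-c|S|\bigr)=\beta M+(1-\beta)\alpha(\Gamma).
\end{equation}
Given $S$, put $Z=\{v\colon Q_v\subseteq S\}$, and let $\omega$ be the number of components of $\Gamma-Z$. Then $G_0-S$ has at most $\ell|Z|+\omega$ components. Since $|Z|\le M-\omega$ and $\omega\le\alpha(\Gamma)$,
\[
o(G_0-S)-c|S|\le\beta|Z|+\omega\le\beta M+(1-\beta)\alpha(\Gamma).
\]
Because $a+\ell$ is odd, equality holds when $S$ is the union of the cliques $Q_v$ with $v$ outside a maximum independent set. This proves \eqref{deficiency}.

Put $\theta=\beta M+(1-\beta)h(k-1)$. Then
\[
\theta+2\le\beta M+(1-\beta)hk\le M\le cM.
\]
So two consecutive positive integers $i$ satisfy $\theta\le cM-i<\theta+2$. Add $i$ isolated vertices to $G_0$, and then a clique of $M$ vertices adjacent to all others. Choose $i$ so that the resulting graph $G$ has even order. A set violating the condition must contain the new clique. By \eqref{deficiency}, the graph $G$ satisfies the condition if and only if
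\[
\beta M+(1-\beta)h\,\alpha(\Gamma_0)\le cM-i,
\]
that is, if and only if $\alpha(\Gamma_0)<k$. The construction takes polynomial time.
\end{proof}

We end with the consequence for Problem~\ref{prob:CK}.

\begin{cor}
Let $m$ be a positive even integer. Unless $\mathrm{NP}=\mathrm{coNP}$, no polynomial-time algorithm assigns to each connected simple graph $G$ of even order a list of explicitly given factor problems, colored or not, that are all solvable exactly when $o(G-S)\le m|S|$ for all $S$.
\end{cor}

\begin{proof}
The factors would form a certificate that can be checked in polynomial time. This would place the coNP-complete problem of Theorem~\ref{thm:hard} in NP.
\end{proof}

\end{document}
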